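\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{theorem}
{\theorembodyfont{\rmfamily}
  \newtheorem{defi}{Definition}[section]
  \newtheorem{rem}[defi]{Remark}
  \newtheorem{exa}[defi]{Example}}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\GF}{{\mathrm{GF}}}
\newcommand{\PG}{{\mathrm{PG}}}
\newcommand{\oH}{{\overline H}}
\newcommand{\oF}{{\overline F}}
\newcommand{\eps}{{\varepsilon}}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\newenvironment{proof}
    {\begin{trivlist} \item {\sl Proof:}}
    {\/ $\square$ \end{trivlist}}

\begin{document}
\title{Completing Nets and Partial Spreads\\ is NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
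\maketitle

\begin{abstract} \noindent
We show that it is NP-complete to decide whether a finite net extends to an
affine plane of the same order, or, equivalently, whether a set of mutually
orthogonal Latin squares is part of a complete set. The same holds for the
completion of partial spreads and of partial projective planes, in every
prescribed characteristic. The proof encodes Boolean formulas in generalized
Andr\'e planes. As an application, it is NP-hard to approximate the least
order of a projective plane containing a given partial plane with $v$ points
within a factor of $(1-\eps)\sqrt v$.
\end{abstract}
\parskip .8mm
\parindent0cm

\section{Introduction}

A {\em net} of order $n\ge2$ and degree $k\ge 2$ is a set of $n^2$ points
together with $k$ partitions of this set, the {\em parallel classes}, into $n$
{\em lines} each, such that lines of different classes have exactly one common
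point. Such a net amounts to $k-2$ mutually orthogonal Latin squares of order
$n$. Its {\em deficiency} $d=n+1-k$ is non-negative, and the nets of
deficiency $0$ are the affine planes. A net is called {\em completable} if it
can be turned into an affine plane by adding parallel classes.

Which nets are completable? By a classical theorem of Bruck \cite{bruck-63},
every net is completable whose order exceeds a certain quartic polynomial in
$d$, and Metsch \cite{metsch-91} replaced this polynomial by a cubic one. For
larger deficiency there are nets that are not completable; see, e.g., Bruen
\cite{bruen-71}. No general criterion is known.

For structures with blocks of size three, the lack of such a criterion is
explained by two theorems of Colbourn: The embedding problem for partial
Steiner triple systems \cite{colb-83} and the completion problem for partial
Latin squares \cite{colb-84} are NP-complete. His reductions make use of the
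great freedom one has in filling up these structures. Finite planes are much
more rigid, and to our knowledge the complexity of completing them has
remained undetermined. We prove that completability of nets is NP-complete,
even for translation nets of a prescribed characteristic, and that the same is
true for partial spreads and for partial projective planes all of whose given
lines are full (Theorem \ref{main}). So, unless
$\mathrm{NP}=\mathrm{coNP}$, there is no list of efficiently verifiable
obstructions that accounts for all nets which are not completable.

The planes we use are the generalized Andr\'e planes of Foulser
\cite{foul-67}; compare also \cite{andre-54}. If the dimension over the kernel
has many prime divisors, then such planes can be obtained from partitions of a
Cartesian product into boxes, of the kind known from the theory of cube
tilings \cite{kis+p-08}, \cite{lag+s-92}.

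Section 2 shows how two prescribed members of such a partition can force one
out of three alternatives. In Sections 3 and 4 we combine many such
alternatives, within a bounded number of coordinates, so as to express the
satisfiability of a formula (Theorem \ref{packing}).

In Section 5 we pass from these partitions to spreads (Theorem \ref{spread}).
Here a theorem of McConnel \cite{mcc-63} gives control over all completions,
without any assumption on their collineations. Section 6 deals with embeddings
into planes of larger order.

All sets in this paper are finite. As inputs of algorithms, subspaces and
lines are given by lists of their elements, and every input contains at least
one square, subspace, or line, respectively.

\section{Tilings}

Let $I$ be a set of {\em coordinates}, and let a net $\Omega_x$ be given for
each $x\in I$. These nets may have different orders. For $X\subset I$ we write
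$\Omega_X=\prod_{x\in X}\Omega_x$.

\begin{defi}
A {\em tile} of $\Omega_I$ is a product of lines, one from each $\Omega_x$. A
{\em packing} is a set of pairwise disjoint tiles. It is a {\em tiling} of its
union, and a subset of $\Omega_I$ is {\em tileable} if it has a tiling. A {\em
box} is a product of sets each of which is a union of mutually parallel lines.
\end{defi}

Every box is tileable. Two tiles are disjoint exactly if, in some coordinate,
their factors are parallel and distinct. For $w\in\Omega_I$ and $x\in I$, the
{\em $x$-fibre} of $w$ consists of all points that agree with $w$ outside the
coordinate $x$. In each net we single out two parallel classes and call their
lines {\em horizontal} and {\em vertical}. A tile is called horizontal or
vertical if all its factors are.

We now add one more coordinate $z\notin I$ and consider a tiling $\cT$ of
$\Omega_I\times\Omega_z$. For $w\in\Omega_I$, the tiles of $\cT$ that meet
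$\{w\}\times\Omega_z$ have pairwise disjoint $z$-factors. So these factors
belong to a single parallel class of $\Omega_z$, which we call the {\em
colour} of $w$. Sorting the boxes of a partition in this way is a standard
device, compare \cite{kis+p-08}. We need the following restriction on the
colours.

\begin{prop}\label{fibre}
Let $\emptyset\ne X\subset I$, and let $T,T'$ be tiles of $\Omega_I$ with the
same factors outside $X$, such that in each coordinate of $X$ the factor of
$T$ is horizontal and that of $T'$ is vertical. Assume that $T\times L$ and
$T'\times L'$ belong to a tiling $\cT$ of $\Omega_I\times\Omega_z$. Then for
each $w\in T$ there is an $x\in X$ such that all points of the $x$-fibre of
$w$ have the same colour.
\end{prop}

\begin{proof}
Choose $\zeta\in L'$, and let $U\in\cT$ be the tile through $(w,\zeta)$.
Suppose that the assertion fails for $w$, and let $x\in X$. Then some
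$U'\in\cT$ meets $\{w'\}\times\Omega_z$, where $w'$ lies in the $x$-fibre of
$w$ and has another colour than $w$.

The $z$-factor of $U'$ is not parallel to those of $U$ and of $T\times L$.
Hence $U'$ is different from these two tiles, and so it is disjoint from both.
On the other hand, its factors meet theirs in every coordinate other than $x$.
So the $x$-factors of $U$, $U'$, and $T$ are parallel.

It follows that $U$ is horizontal in all coordinates of $X$. Therefore $U\ne
T'\times L'$. But the factors of these two tiles meet in every coordinate:
They are non-parallel on $X$, they contain the entries of $w$ on $I\setminus
X$, and they contain $\zeta$ at $z$. This is a contradiction.
\end{proof}

\begin{exa}\label{five}
Let $I=X=\{1,2,3\}$. In each of the three nets choose horizontal lines $H\ne
H_0$ and vertical lines $E\ne F$. In $\Omega_z$ choose horizontal lines $L\ne
L'$ and a vertical line $L''$. The five tiles
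\begin{gather*}
 H\times H\times H\times L,\qquad F\times F\times F\times L',\\
 H_0\times E\times H\times L'',\qquad H\times H_0\times E\times L'',\qquad
 E\times H\times H_0\times L''
\end{gather*}
form a packing. It is not contained in a tiling of the whole product. Indeed,
let $w$ be the point whose three entries are the intersection points of $H$
and $E$. Because of the last three tiles, each of the three fibres of $w$
would carry two colours.
\end{exa}

\section{Selections}

In order to link many copies of Example \ref{five}, we first bring the
satisfiability problem into a suitable form.

\begin{defi}
A {\em conflict graph} is a simple bipartite graph, with {\em red} and {\em
blue} vertices, together with the following data. Each vertex $j$ has a set
$X_j$ of three {\em options}, at most one of which is {\em blocked} at $j$. At
each of its two ends, an edge is {\em attached} to one unblocked option of
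that end. A {\em selection} picks one unblocked option at each vertex, in such
a way that no edge is attached to the picked option at both of its ends.
\end{defi}

From now on $I$ is a fixed set of $390$ coordinates, partitioned into $130$
{\em triples}. We fix a permutation $x\mapsto x^+$ of $I$ whose cycles are
these triples. In our conflict graphs, each $X_j$ will be one of the triples.
An edge $ij$ attached to $x\in X_j$ at $j$ and to $y\in X_i$ at $i$ is said to
{\em use} $x$ and $y$. We put
\[
 Y_j=\{y^+\mid \mbox{some edge $ij$ is attached to $y$ at its end $i$}\}.
\]
By a {\em formula} we mean a Boolean formula in conjunctive normal form in
which each clause has three literals on distinct variables, and each variable
occurs at least once and at most four times. Satisfiability of such formulas
is NP-complete by Tovey \cite{tovey-84}.

\begin{prop}\label{graph}
From a formula one can construct in polynomial time a conflict graph, with $N$
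vertices say, and mappings $c_j:I\to\{1,\ldots,N\}$, one for each vertex $j$,
such that the following statements hold:
\begin{enumerate}
\item There is a selection if, and only if, the formula is satisfiable.
\item Each $X_j$ is a triple, and distinct vertices at distance at most $16$
have distinct triples.
\item For each edge $ij$, the mappings $c_i$ and $c_j$ differ exactly in the
two coordinates used by this edge.
\item If distinct edges $ij$ and $i'j$ are attached to the same option $x$ at
$j$, then $c_i(x)\ne c_{i'}(x)$.
\item If $i$ and $j$ are distinct and non-adjacent, then $c_i(x)\ne c_j(x)$
for some $x\notin X_i\cup Y_i\cup X_j\cup Y_j$.
\end{enumerate}
\end{prop}

\begin{proof}
For each clause we take a red vertex, whose options are its three literals.
For each variable we take a blue vertex, whose options are ``true'',
``false'', and a blocked one. These are the {\em principal} vertices. For each
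occurrence of a literal in a clause, we join this option of the clause to that
option of the variable which makes the literal false. The connection is made
by a path with $292$ new inner vertices, called a {\em wire}, and coloured
alternately. At each inner vertex the two edges are attached to two different
options, and the third option is blocked.

If a selection picks a literal at a clause, then each inner vertex of the
corresponding wire must pick the option pointing to the variable. So the
variable has to pick the value that makes the literal true. Conversely, given
a satisfying assignment, we pick its values at the variables and one true
literal at each clause. On the wires of these literals we pick the options
pointing to the variable, on all other wires those pointing to the clause.
This is a selection, and (a) follows.

We divide the triples into two lists $\cA$ and $\cB$ of length $65$. There are
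at most $1+4\cdot16=65$ vertices within distance $16$ of a principal vertex.
We give them distinct triples, taken from $\cA$ in the case of a clause and
from $\cB$ in the case of a variable. On each wire $260$ {\em middle} vertices
remain. Starting from the side of the clause, we assign to them the lists
$\cB,\cA,\cB,\cA$ in this order. Then (b) holds. The options of each vertex
are now identified with the elements of its triple, subject to one condition:
At the two middle vertices of a wire that have the same triple, different
elements are blocked. Thus every wire uses all coordinates.

For $x\in I$ we delete all edges that use $x$, number the connected components
of the remaining graph, and let $c_j(x)$ be the number of the component of
$j$. Let us call a path {\em short} if it does not use all coordinates. A
short path contains no entire wire, and hence at most one principal vertex.
Every cycle contains at least four principal vertices. So two vertices $i,j$
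are joined by at most one short path. Consequently, if there is such a path,
then $c_i$ and $c_j$ differ exactly in the coordinates used by it; otherwise
they differ everywhere. Paths of length $1$ or $2$ are short, which yields (c)
and (d).

It remains to show (e). All degrees are at most $4$, so $X_i\cup Y_i\cup
X_j\cup Y_j$ has at most $14$ elements. Hence we may assume that $i$ and $j$
are joined by a short path. If its length is at least $16$, then it has $15$
consecutive inner vertices. By (b) it uses at least $15$ coordinates, and we
are done.

Otherwise, let $a\ne j$ be the neighbour of $i$ on this path. Let $x,x'\in
X_a$ be the options, possibly equal, to which its first and second edge are
attached at $a$. Then $c_i$ and $c_j$ differ at $x$ and at $x'$. By (b), among
$i$, $j$, and their neighbours, only $a$ has the triple $X_a$. Moreover, if
$a$ is adjacent to $j$, then the short path is $i,a,j$. Thus
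\[
 X_a\cap(X_i\cup Y_i\cup X_j\cup Y_j)\subset\{x^+,x'^+\}.
\]
The set on the right cannot contain both $x$ and $x'$, since this would imply
$x'=x^+$ and $x=x'^+=x^{++}$.
\end{proof}

\section{Packings}

We fix a conflict graph as in Proposition \ref{graph}, and arbitrary nets
$\Omega_x$ of order greater than $N$, where $x\in I\cup\{z\}$. In each
$\Omega_x$ with $x\in I$ we choose distinct horizontal lines
$H_0,H_1,\ldots,H_N$ and distinct vertical lines $E,F$. The colours red and
blue are identified with the horizontal and the vertical class of $\Omega_z$.
For each vertex $j$ let $L_j\ne L_j'$ be lines of $\Omega_z$ that have the
colour of $j$, and let $L_j''$ be a line of the other colour.

Whenever a vertex $j$ is under consideration, the symbol $H$ in a coordinate
$u$ stands for $H_{c_j(u)}$. An asterisk stands for the whole net, and a bar
denotes the complement in the net. The sets $X_j$ and $Y_j$ are disjoint by
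\ref{graph}(b). We define a box $S_j$ and tiles $T_j,T_j'\subset S_j$ of
$\Omega_I$ by listing their factors:
\[
\begin{array}{c|ccc}
      & \mbox{on }X_j & \mbox{on }Y_j & \mbox{elsewhere}\\ \hline
 S_j  & \ast & \ast & H\\
 T_j  & H & E & H\\
 T_j' & F & E & H
\end{array}
\]
If an option $x$ is blocked at $j$, then $O_j\subset S_j$ denotes the tile
with factor $H_0$ at $x$, factor $E$ at $x^+$, and factor $H$ in all other
coordinates. At the remaining vertices every mention of $O_j$ is to be
omitted. Let $\cP$ be the set of all tiles
\begin{equation}\label{P}
 T_j\times L_j,\qquad T_j'\times L_j',\qquad O_j\times L_j''.
\end{equation}

We first describe how the boxes $S_j$ intersect. By \ref{graph}(e), they are
disjoint for distinct non-adjacent vertices. As the graph is bipartite, no
point lies in three of them. Inside $S_j$ we suppress the constant factors and
work in $\Omega_{X_j}\times\Omega_{Y_j}$. For $x\in X_j$ and
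$a\in\{0,\ldots,N\}\setminus\{c_j(x)\}$, the {\em rod}
$Z_{x,a}\subset\Omega_{X_j}$ is the box with factors
\[
 H_a\ \mbox{ at }x,\qquad \ast\ \mbox{ at }x^+,\qquad H\ \mbox{ at }x^{++}.
\]
Distinct rods are disjoint, and no rod meets $H\times H\times H$. Let the edge
$e=ij$ be attached to $x$ at $j$ and to $y$ at $i$. By \ref{graph}(b), the
sets $X_j\cup Y_j$ and $X_i\cup Y_i$ have exactly $x^+$ and $y^+$ in common.
Together with \ref{graph}(c) this gives
\begin{equation}\label{meet}
 S_i\cap S_j=Z_{x,c_i(x)}\times C_e,
\end{equation}
where $C_e\subset\Omega_{Y_j}$ has the factor $\ast$ at $y^+$ and the factor
$H$ elsewhere. If $x$ is blocked at $j$, then $O_j\subset
Z_{x,0}\times\Omega_{Y_j}$. By \ref{graph}(d), the rods that belong in this
way to the edges at $j$ and to $O_j$ are all distinct.

It follows that $\cP$ is a packing. The three tiles (\ref{P}) of one vertex
are disjoint as in Example \ref{five}. For an edge $ij$ as above, $T_j$ and
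$O_j$ do not meet $S_i$, and $T_i$ and $O_i$ do not meet $S_j$. Finally,
$T_j'$ and $T_i'$ have the factors $F$ and $E$, respectively, at $x^+$.

\begin{thm}\label{packing}
The following statements are equivalent:
\begin{enumerate}
\item The packing $\cP$ is contained in a tiling of $\Omega_I\times\Omega_z$.
\item The conflict graph has a selection.
\end{enumerate}
\end{thm}

\begin{proof}
(a) $\Rightarrow$ (b): Let $w_j\in\Omega_I$ be the point whose entry in each
coordinate $u$ is the intersection point of $H_{c_j(u)}$ and $E$. Since
$w_j\in T_j$, it has the colour of $j$. By Proposition \ref{fibre}, we can
pick an $x\in X_j$ such that the entire $x$-fibre of $w_j$ has this colour.
This option is not blocked, for otherwise the fibre would meet $O_j$, whose
points have the other colour.

Suppose that an edge $ij$ is attached to the picked options $x$ at $j$ and $y$
at $i$. By \ref{graph}(c), the points $w_i$ and $w_j$ differ only at $x$ and
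$y$. So the $x$-fibre of $w_j$ meets the $y$-fibre of $w_i$. This is
impossible, because $i$ and $j$ have different colours.

(b) $\Rightarrow$ (a): We fix a selection and construct a tiling in four
steps.

{\em Step 1: Dividing the intersections.} For each edge $ij$ we choose an end
at which it is attached to an option $x$ that has not been picked, and call it
the {\em passive} end. The points of $S_i\cap S_j$ whose $x^+$-entry lies on
$F$ are allotted to the passive end, and the other points of $S_i\cap S_j$ to
the other end. Let $D_j$ arise from $S_j$ by removing all points allotted to
the neighbours of $j$. The sets $D_j$ partition $\bigcup_jS_j$. The complement
of this union in $\Omega_I$ is a union of horizontal tiles, and hence
tileable.

{\em Step 2: Joining $T_j$ and $T_j'$.} Fix a vertex $j$. We write $1$ for the
option picked at $j$, and put $2=1^+$, $3=2^+$, $X=X_j$, $Y=Y_j$. Let $V_0$ be
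the tile of $\Omega_Y$ with all factors equal to $E$. We define $P_j=B\times
V_0\subset S_j$, where
\[
 B=(\ast\times H\times H)\cup(F\times H\times\ast)\cup(F\times\ast\times F)
 \subset\Omega_X.
\]
There are two partitions of $B$ into boxes, namely
\begin{align*}
 B&=(\ast\times H\times H)\cup(F\times H\times\oH)\cup(F\times\oH\times F)\\
  &=(\oF\times H\times H)\cup(F\times H\times\oF)\cup(F\times\ast\times F).
\end{align*}
Hence $P_j$ has a tiling $\cT_j$ containing $T_j$, and also a tiling $\cT_j'$
containing $T_j'$. Distinguishing whether or not the second entry lies on $H$,
we obtain the partition
\begin{equation}\label{rest}
 \Omega_X\setminus B=
 A_2\cup A_3\cup(\oH\times\oH\times\oF)\cup(\oF\times\oH\times F),
\end{equation}
where $A_2=H\times\oH\times\oF$ and $A_3=\oF\times H\times\oH$. Note that for
$x\in\{2,3\}$ a point of a rod $Z_{x,a}$ lies in $A_x$ exactly if its
$x^+$-entry is not on $F$.

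{\em Step 3: Filling up $D_j$.} We claim that $P_j$ and $O_j$ are disjoint
subsets of $D_j$, and that $D_j\setminus(P_j\cup O_j)$ is tileable. By a {\em
piece} we mean either $O_j$ or the part of $S_j$ allotted to one neighbour.
According to (\ref{meet}), each piece is a box $R\times
C\subset\Omega_X\times\Omega_Y$ of one of the following two kinds.
\begin{enumerate}
\item[(i)] The piece is $O_j$, or it comes from an edge with passive end $j$.
Then $R$ lies in a rod $Z_{x,a}$ with $x\in\{2,3\}$, and arises from it by
replacing the factor $\ast$ with $E$ or $\oF$. In particular $R\subset A_x$.
All factors of $C$ are $H$ or $\ast$.
\item[(ii)] The piece comes from an edge whose passive end is not $j$. Then
$R$ is a rod. One factor of $C$ is $F$, and the others are $H$.
\end{enumerate}
In both cases let $\widetilde C$ arise from $C$ by replacing each factor $H$
with $\ast$. Then $R\times(\widetilde C\setminus C)$ is tileable, since in the
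altered coordinates the complement of a horizontal tile is a union of
horizontal tiles. The enlarged pieces $R\times\widetilde C$ are pairwise
disjoint, because their rods are. They are also disjoint from $P_j$: In case
(i) we have $R\cap B=\emptyset$, and in case (ii) we have $\widetilde C\cap
V_0=\emptyset$. So the claim will follow once we have tiled the set $Q$ that
remains of $S_j$ after removing $P_j$ and all enlarged pieces.

Each $\widetilde C$ is a union of vertical tiles, and $\widetilde C=\Omega_Y$
in case (i). Hence $Q$ is the disjoint union of sets $Q_V\times V$, where $V$
runs through the vertical tiles of $\Omega_Y$.

If $V\ne V_0$, then $Q_V$ arises from $\Omega_X$ by removing some of the boxes
$R$. The complement of the union of their rods is a union of horizontal tiles,
and the complement of each $R$ in its rod is a possibly empty box. So $Q_V$ is
tileable.

If $V=V_0$, then $Q_V$ arises from the set (\ref{rest}) by removing the boxes
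$R$ of kind (i). For $x\in\{2,3\}$ we partition $A_x$ into tiles that are
vertical at $x^+$ and horizontal in the other two coordinates. Each
$R\subset A_x$ of kind (i) is a union of such tiles. So $Q_V$ is tileable in
this case too.

{\em Step 4: The last coordinate.} We have now partitioned $\Omega_I$ into the
sets $P_j$, the tiles $O_j$, and some further tiles. We tile
$P_j\times\Omega_z$ with the products $U\times L_j'$ for $U\in\cT_j'$, and the
products $U\times L$ for $U\in\cT_j$ and all lines $L\ne L_j'$ parallel to
$L_j'$. Each $O_j$ is multiplied with all lines of the class of $L_j''$, and
each further tile with all horizontal lines of $\Omega_z$. The result is a
tiling of $\Omega_I\times\Omega_z$ that contains $\cP$.
\end{proof}

\section{Spreads}

A {\em partial spread} of a $2t$-dimensional vector space over $\GF(q)$ is a
set of pairwise complementary $t$-dimensional subspaces. It is a {\em spread}
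if it covers all vectors. The cosets of the members of a partial spread with
$k\ge2$ elements are the lines of a net of order $q^t$ and degree $k$, its
{\em translation net}.

Let $p$ be a prime. We choose $391$ distinct odd primes $\ell_x\ne p$, one for
each $x\in I\cup\{z\}$, and denote their product by $t$. Let $q>1$ be a power
of $p$ with $q\equiv1\pmod t$. We put
\[
 n=q^t,\qquad K=\GF(n),\qquad M=\{u^{q-1}\mid u\in K^*\},
\]
so that $M$ is the subgroup of index $q-1$ in $K^*$. For $m\in K$ and $h\in
\mathbb Z/t\mathbb Z$ we consider the $\GF(q)$-subspace
\[
 W(m,h)=\{(u,mu^{q^h})\mid u\in K\}
\]
of $K^2$. Let $\cS_0$ consist of $\{0\}\times K$ and of all $W(m,0)$ with
$m\in K\setminus M$. This is the Desarguesian spread with one Andr\'e net
removed. The vectors not covered by $\cS_0$ form the set
\[
 \Delta=\{(u,v)\in K^*\times K^*\mid v/u\in M\},
\]
and $W(m,h)\setminus\{0\}\subset\Delta$ for all $m\in M$ and all $h$.

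Next we find a product of nets inside $\Delta$. Let $\ell=\ell_x$. The number
$1+q+\cdots+q^{\ell-1}$ is congruent to $\ell$ modulo $q-1$. It is also
congruent to $\ell$ modulo $\ell^2$, since $\ell$ is odd and divides $q-1$.
Therefore
\[
 r_x=\frac{q^\ell-1}{\ell(q-1)}
\]
is an integer prime to $q-1$, and hence to $t$. From $q>\ell\ge3$ we get
$r_x\ge q$. Modulo each prime divisor of $r_x$, the number $q$ has
multiplicative order $\ell$. In particular, the numbers $r_x$ are pairwise
coprime. Moreover,
\[
 \frac{n-1}{r_x}=\ell(q-1)\,\frac{q^t-1}{q^\ell-1}\equiv t(q-1)\pmod{r_x},
\]
so that $r_x$ is prime to $(n-1)/r_x$. Let $G_x$ be the subgroup of order
$r_x$ of $K^*$. By the above, the product $G$ of these subgroups is direct, it
is contained in $M$, and it is a direct factor of $K^*$. We write
$\pi:K^*\to G$ for the projection.

We turn $\Omega_x=G_x\times G_x$ into a net of order $r_x$ and degree
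$\ell_x$. For each residue $h$ modulo $\ell_x$ there is one parallel class,
consisting of the lines
\[
 \{(u,au^{q^h})\mid u\in G_x\},\qquad a\in G_x.
\]
Lines from different classes $h,h'$ meet exactly once, because $q^h-q^{h'}$ is
prime to $r_x$. We identify $\Omega_I\times\Omega_z$ with $G\times
G\subset\Delta$. By the Chinese remainder theorem, the tiles are precisely the
sets
\[
 T(a,h)=W(a,h)\cap(G\times G),\qquad a\in G,\ h\in\mathbb Z/t\mathbb Z,
\]
and different pairs $(a,h)$ give different tiles. With a packing $\cP$ we
associate the set
\[
 \cS(\cP)=\cS_0\cup\{W(a,h)\mid T(a,h)\in\cP\}.
\]
It is a partial spread, since $\pi\times\pi$ maps $W(a,h)\setminus\{0\}$ into
$T(a,h)$ for all $a\in G$.

We shall use the following theorem of McConnel \cite{mcc-63}: {\em Let $K$ be
a finite field of characteristic $p$, and let $M$ be a proper subgroup of
$K^*$. If a mapping $f:K\to K$ satisfies $(f(u)-f(u'))/(u-u')\in M$ for all
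$u\ne u'$, then $f(u)=mu^{p^s}+b$ for some $m,b\in K$ and some integer
$s\ge0$.}

\begin{thm}\label{spread}
For each packing $\cP$ of $G\times G$ the following statements are equivalent:
\begin{enumerate}
\item $\cP$ is contained in a tiling of $G\times G$.
\item $\cS(\cP)$ is contained in a spread of the $\GF(q)$-space $K^2$.
\item The translation net of $\cS(\cP)$ is completable.
\end{enumerate}
\end{thm}

\begin{proof}
(a) $\Rightarrow$ (b): Let $\cT\supset\cP$ be a tiling, and put
\begin{equation}\label{andre}
 \cS=\cS_0\cup\{W(m,h)\mid m\in M,\ T(\pi(m),h)\in\cT\}.
\end{equation}
Then $\cS\supset\cS(\cP)$. Let $(u,v)\in\Delta$. For each $h$, this vector
lies in $W(m,h)$ for exactly one $m$, namely $m=vu^{-q^h}\in M$. The
corresponding tiles $T(\pi(m),h)$, as $h$ varies, are precisely the tiles
through $(\pi(u),\pi(v))$. Exactly one of them belongs to $\cT$. So $(u,v)$
lies in exactly one member of $\cS$, and $\cS$ is a spread.

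(b) $\Rightarrow$ (c): The translation net of a spread is an affine plane.

(c) $\Rightarrow$ (a): Consider any affine plane completing the net, and let
$W\notin\cS_0$ be one of its lines through the zero vector. Then $W$ meets
each coset of each member of $\cS_0$ exactly once. So $W$ is the graph of a
mapping $f:K\to K$ with $f(0)=0$, and the difference of any two distinct
points of $W$ lies in $\Delta$. By McConnel's theorem, $f(u)=mu^{p^s}$, where
$m=f(1)\in M$. Furthermore, $u^{p^s-1}\in M$ for all $u\in K^*$. Thus $q-1$
divides $p^s-1$, which means that $p^s$ is a power of $q$. Hence $W=W(m,h)$
for some $h$.

With the zero vector removed, these lines $W$ partition $\Delta$. The
intersection of $W(m,h)$ with $G\times G$ is the tile $T(m,h)$ if $m\in G$,
and it is empty otherwise. So the non-empty intersections form a tiling of
$G\times G$, and this tiling contains $\cP$.
\end{proof}

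We can now prove our main result.

\begin{thm}\label{main}
Each of the following problems is NP-complete:
\begin{enumerate}
\item Given a partial spread, decide whether it is contained in a spread.
\item Given a net of order $n$, decide whether it is completable.
\item Given a set of mutually orthogonal Latin squares of order $n$, decide
whether it is contained in a set of $n-1$ such squares.
\item Given a family of $(n+1)$-subsets of a set of $n^2+n+1$ points, any two
of which have exactly one common point, decide whether they are lines of a
projective plane on this point set.
\end{enumerate}
For every prime $p$ there is a constant $t$ such that this remains true for
the orders $n=q^t$, and in {\rm(a)} for the vector spaces $\GF(q)^{2t}$, where
$q$ ranges over the powers of $p$.
\end{thm}

\begin{proof}
A completion has size polynomial in the order and can be checked in polynomial
time. So all four problems belong to NP.

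Fix $p$, and choose $t$ as above. Given a formula, we construct the conflict
graph of Proposition \ref{graph}, with $N$ vertices. Let $q$ be the least
power of $p^{\varphi(t)}$ that exceeds $N$, where $\varphi$ is Euler's
function. Then $q\equiv1\pmod t$, and the nets $\Omega_x$ have orders $r_x\ge
q>N$. Hence we can form the packing $\cP$ given by (\ref{P}), and the partial
spread $\cS(\cP)$. As $p$ and $t$ are constants, $n\le(p^{\varphi(t)}N)^t$ is
polynomial in the length of the formula. The field $K$, the groups $G_x$, the
members of $\cS(\cP)$, and their cosets can be listed by exhaustive search in
time polynomial in $n$.

By Proposition \ref{graph}(a), Theorem \ref{packing}, and Theorem
\ref{spread}, the formula is satisfiable exactly if $\cS(\cP)$ is contained in
a spread, and exactly if its translation net is completable. This settles (a)
and (b).

For (c), we use two parallel classes of the net as rows and columns. The other
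classes then become mutually orthogonal Latin squares, and adding a square is
the same as adding a class.

For (d), we adjoin a set $L_\infty$ of $n+1$ new points to the net, and assign
distinct points of $L_\infty$ to its parallel classes. The family consists of
$L_\infty$ and of all lines of the net, each extended by the point of its
class. It is part of a projective plane on these points exactly if the net is
completable.
\end{proof}

\begin{rem}
The nets in this proof have deficiency at most $(n-1)/(q-1)$, which is $o(n)$.
Those that are completable can be completed to a generalized Andr\'e plane,
by (\ref{andre}). We have made no attempt to keep $t$ small. The method needs
many prime divisors of $t$, and it gives no information on partial line
spreads of $\PG(3,q)$ or on nets of prime order.
\end{rem}

\section{An application}

A {\em partial plane} is an incidence structure in which two distinct points
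are on at most one line. An {\em embedding} into a projective plane consists
of injections on points and on lines that preserve incidence. It has recently
been shown that every finite partial plane embeds into some finite projective
plane \cite{eew-26}. We ask for the least order of such a plane.

For a net $\cN$ of order $n$ and degree $k$, let $\overline\cN$ be the partial
plane obtained by adjoining one point at infinity for each parallel class, and
one line through these $k$ points. The next count is of the same type as the
usual proof of Bruck's bound for the order of a subplane.

\begin{prop}\label{gap}
If $\overline\cN$ embeds into a projective plane of order $m$, then either
$m=n$ and $\cN$ is completable, or $m\ge(k-2)(n+1)$.
\end{prop}

\begin{proof}
Any two lines of $\overline\cN$ meet in $\overline\cN$, so they have no
further common point in the plane. Since each point of $\overline\cN$ is on
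one of its lines, the embedding creates no new incidences between elements of
$\overline\cN$. Clearly $m\ge n$. If $m=n$, then the $n^2$ points of $\cN$ are
all the points off the line at infinity, and we obtain a completion of $\cN$.

Let $m>n$. Each of the $kn$ lines coming from $\cN$ carries $m-n$ points
outside $\overline\cN$, and all these points are distinct. Thus
$n^2+k+kn(m-n)\le m^2+m+1$, or, equivalently,
\[
 kn(m-n)\le(m-n)(m+n+1)+(n+1-k).
\]
Dividing by $m-n\ge1$, we get $kn\le m+2n+2-k$, as asserted.
\end{proof}

\begin{thm}
Let $0<\eps<1$. It is NP-hard to approximate, within a factor of
$(1-\eps)\sqrt v$, the least order of a projective plane into which a given
partial plane with $v$ points embeds.
\end{thm}

\begin{proof}
Let $\cN$ be the net constructed from a formula in the proof of Theorem
\ref{main}. Its degree satisfies $k\ge n+1-(n-1)/(q-1)$. By requiring in
addition that $q$ exceeds a suitable constant, we achieve $k-2\ge(1-\eps)n$.
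The partial plane $\overline\cN$ has $v=n^2+k<(n+1)^2$ points. If the formula
is satisfiable, then the least order in question is $n$. Otherwise, by
Proposition \ref{gap}, it is at least
$(k-2)(n+1)>(1-\eps)\sqrt v\cdot n$. An approximation within the stated factor
therefore decides satisfiability.
\end{proof}

\end{document}
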